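# Exact Geodesic Structure of the Quantum-Corrected Schwarzschild Black Hole Surrounded by Quintessence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kazakov–Solodukhin deformation and Kiselev's quintessence term can be combined in one static black hole. Nozari and Hajebrahimi studied its geodesics for $\omega_q=-2/3$, mostly after truncating in the quantum parameter $a$. We treat every $-1\le\omega_q<-1/3$ without truncation. Stable circular orbits form a single band, which disappears at a sharp threshold that we give explicitly. Our main result concerns bound orbits at fixed angular momentum: every derivative of the periapsis angle and of the proper radial period with respect to the squared energy is positive. Their expansions about the circular orbit therefore converge exactly up to the separatrix. This leads to a complete classification of periodic orbits and to a positive lower bound on precession. For light, $\omega_q=-2/3$ is the exact boundary between unique and multiple rays of a given winding. The quantum correction turns out to be attractive.

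## 1. Introduction

Kazakov and Solodukhin included spherically symmetric quantum fluctuations in the Schwarzschild geometry and found that its centre becomes a sphere of radius $a$ [2]. The metric components are finite there, although the curvature is not [3]. Independently, Kiselev described a black hole in a medium with state parameter $\omega_q$ [4]. This medium is an anisotropic fluid [5], but we keep its customary name, quintessence. Combining the two gives the quantum-corrected Schwarzschild black hole surrounded by quintessence (QSQ) [6].

Nozari and Hajebrahimi examined the QSQ geodesics at $\omega_q=-2/3$ [1], extending earlier work for $a=0$ [7, 8]. Their photon sphere is exact. Their light paths and time-like circular orbits keep only the order $a^2$, and they do not discuss stable or eccentric bound orbits.

More is known in special cases. For $a=0$, the threshold for stable circular orbits has been found at $\omega_q=-1$ [9, 10] and $\omega_q=-2/3$ [11], and a recent survey recovers these two values [12]. At $a=0$, $\omega_q=-1$, the orbits can be written with hyperelliptic functions [13]. Periodic orbits, labelled as in Ref. [14], have been computed numerically for the quantum term and the quintessence term separately [15, 16]. Those computations do not establish which labels occur, or how often.

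The last question concerns the period function of an oscillator. The criteria of Chicone and Schaaf [17, 18] control its first derivative, and monotonicity of this kind is used in the theory of phase mixing [19]. Higher derivatives have recently been studied for two-term Hamiltonians [20]. The QSQ potential contains infinitely many powers, and we develop a criterion that controls all derivatives at once. To our knowledge, the resulting Theorem 3 is new even for the Schwarzschild–de Sitter black hole.

Section 2 collects the properties of the metric that we need. Section 3 treats null geodesics (Theorem 1). Section 4 treats circular, bound and periodic time-like geodesics (Theorems 2–4). Section 5 concludes.

## 2. Basic features of the QSQ black hole

The line element is

$$ds^2=-g\,dt^2+\frac{dr^2}{g}+r^2d\Omega^2,\qquad g=\frac{\sqrt{r^2-a^2}}{r}-\frac{2M}{r}-c\,r^{p},\tag{1}$$

where $p=-(3\omega_q+1)$. Throughout, $M>0$, $c>0$, $a\ge0$ and $0<p\le2$. Ref. [1] has $p=1$.

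Put $u=1/r$. A prime denotes $d/du$, and $D=u\,d/du$. For all $r>a$, the binomial series gives

$$h\equiv1-g=cu^{-p}+2Mu+\frac{a^2u^2}{2}+\frac{a^4u^4}{8}+\dots=\sum_s\mu_su^s,\qquad\mu_s\ge0,\tag{2}$$

with $s\in\{-p,1,2,4,6,\dots\}$. In particular, $D^2h>0$ and $h''>0$.

Thus $h$ is strictly convex in $\ln u$. It exceeds 1 both near $r=a$ and at large $r$. The static region $g>0$, which we assume to be nonempty, is therefore an interval $(r_{\rm in},r_{\rm out})$ bounded by simple zeros of $g$.

In this region $0<h<1$, so

$$F\equiv\frac1g=\sum_{n\ge0}h^n=\sum_s\nu_su^s,\qquad\nu_s\ge0,\tag{3}$$

where $s$ now runs over a countable set of real exponents. A positive series of this type may be differentiated term by term. We shall also use

$$x\equiv D\ln F=\frac{Dh}{g},\qquad Dx=\frac{D^2h}{g}+x^2>0.\tag{4}$$

So $x$ increases from $-\infty$ at $r_{\rm out}$ to $+\infty$ at $r_{\rm in}$.

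Equatorial geodesics have constants $E=g\dot t$ and $L=r^2\dot\phi$, and they obey

$$\dot r^2=E^2-V,\qquad V=g\,(\epsilon+L^2u^2),\tag{5}$$

with $\epsilon=0$ for light and $\epsilon=1$ for massive particles. The effective force is

$$\ddot r=\frac{L^2}{r^3}-\frac12\sum_s\frac{\mu_s}{r^{s+1}}\left[s\epsilon+(s+2)\frac{L^2}{r^2}\right].\tag{6}$$

No term containing $a$ is positive, so the quantum correction is attractive. The positive term that Ref. [1] reads as a quantum repulsion contains the centrifugal force $L^2/r^3$ and survives at $a=0$. Quintessence repels massive particles whenever $(2-p)L^2<pr^2$. Note also that the time-like potential in Eq. (83) of Ref. [1] has $-c$ where the metric gives $-cr$.

## 3. Null geodesics structure

### 3.1 Circular orbits

Since $D(u^2g)=u^2g\,(2-x)$, Eq. (4) shows that there is exactly one photon sphere $r_{\rm ph}$, located at $x=2$. It is a nondegenerate maximum of $V$ and hence unstable.

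The function $g\,(2-x)=2-\sum_s(s+2)\mu_su^s$ is positive in the static region exactly for $r>r_{\rm ph}$. It decreases when $a$ grows, and when $c$ grows if $p<2$. In both cases $r_{\rm ph}$ strictly increases.

### 3.2 Gravitational lensing

Whether the swept angle determines a light ray has to be checked for each metric [21]. We use the optical geometry, following Gibbons and Werner [22].

Equatorial light paths are the geodesics of $dr_*^2+d\phi^2/w^2$, where $dr_*=dr/g$ and $w=u\sqrt g$. Both horizons are simple, so $r_*$ covers the real line and this surface is complete. From $du/dr_*=-w^2$, its Gaussian curvature is

$$K=w^3w''=-\frac{u^2g}{2}\sum_ss(s+1)\mu_su^{s}-\frac{u^2(Dh)^2}{4}.\tag{7}$$

For $p\ge1$, every $s(s+1)$ is nonnegative and $K<0$. By the Cartan–Hadamard theorem, any two points of the universal cover are then joined by exactly one geodesic.

Now let $p<1$. Place a source and an observer at $r_i=\xi_ic^{-1/p}$, with $\xi_S,\xi_O\in(0,1)$ fixed. Rescale lengths so that $c=1$. The limit of weak quintessence then becomes $M,a\to0$. A ray with closest approach $r_0$ sweeps the angle

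$$\Delta\phi(r_0)=\sum_{i=S,O}\int_{r_0/\xi_i}^1\frac{dy}{\sqrt{g(r_0)-y^2g(r_0/y)}},\tag{8}$$

where $g$ is regarded as a function of $r$.

At $M=a=0$, the radicand is $1-y^2-r_0^p(1-y^{2-p})$. It lies between $(1-r_0^p)(1-y^2)$ and $(1-r_0^p/2)(1-y^2)$. Hence

$$\frac{\pi-O(r_0)}{\sqrt{1-r_0^p/2}}\le\Delta\phi(r_0)\le\frac{\pi}{\sqrt{1-r_0^p}}.$$

Because $p<1$, the angle tends to $\pi$ from above as $r_0\to0$. We can therefore choose $r_1<r_2<\min\xi_i$ with $\Delta\phi(r_1)<\Delta\phi(r_2)$.

This inequality persists for small $M$ and $a$, since $g$ converges in $C^1$ on $[r_1,\max\xi_i]$. The same convergence gives $r_{\rm ph}<r_1$. Now $\Delta\phi\to\infty$ as $r_0\downarrow r_{\rm ph}$. Beyond $r_2$, the family passes continuously into the rays without a turning point and ends at $\Delta\phi=0$. Every angle between $\Delta\phi(r_1)$ and $\Delta\phi(r_2)$ is thus attained at least three times. We have proved the following.

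**Theorem 1.**

*(i) Let $-1\le\omega_q\le-2/3$. For any two radii in the static region and any $\Delta\phi>0$, exactly one equatorial light path leads from the first to the second while sweeping $\Delta\phi$.*

*(ii) Let $-2/3<\omega_q<-1/3$, and fix $M$, $a$, $\xi_S$ and $\xi_O$. For all sufficiently small $c$, there is an open interval of angles each of which is swept by at least three light paths from $r_S$ to $r_O$.*

## 4. Time-like geodesics structure

### 4.1 Circular orbits

With $z=u^2$, Eq. (5) becomes

$$F\dot r^2=E^2F-1-L^2z.$$

Circular orbits are double zeros of the right side, so

$$E_c^2=\frac{1}{F-zF_z}=\frac{2g}{2-x},\qquad L_c^2=\frac{F_z}{F-zF_z}=\frac{r^2x}{2-x}.\tag{9}$$

They fill the range $r_{\rm ph}<r\le r_{\rm st}$, where the static radius $r_{\rm st}$ is the point $x=0$.

Such an orbit is stable when $F_{zz}<0$ and marginal when $F_{zz}=0$, which is the condition of Refs. [10, 11]. Define

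$$\Sigma\equiv-4z^2F_{zz}=(2D-D^2)F=F\,(2x-x^2-Dx).\tag{10}$$

Applying the same operator once more to the series (3) gives

$$4z^2\Sigma_{zz}=-\sum_ss^2(2-s)^2\nu_su^s<0.\tag{11}$$

So $\Sigma$ is strictly concave in $z$. By Eqs. (4) and (10), $\Sigma\ge0$ forces $0<x<2$. The stable radii therefore form at most one interval $(r_{\rm ISCO},r_{\rm OSCO})$. Its ends, the innermost and outermost stable circular orbits, are simple zeros of $\Sigma$ lying strictly between $r_{\rm ph}$ and $r_{\rm st}$.

This argument is a form of the Descartes–Laguerre rule of signs, and it uses only Eq. (3). It gives at most one stable band whenever $-1/g_{tt}$ is a positive sum of powers of the areal radius, whatever $g_{rr}$ may be. One example is a black hole with any number of Kiselev components of positive normalization.

### 4.2 The threshold for stability

Set

$$S\equiv g^2\Sigma=2Dh-D^2h-\frac{2(Dh)^2}{g}.$$

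At fixed $r$,

$$\frac{\partial S}{\partial\mu_s}=u^s\left[s(2-s)-4sx-2x^2\right].\tag{12}$$

Where $S\ge0$ we have $0<x<2$, so the bracket is negative for $s\ge2$. For $s=-p$ it equals $-p(2-p)-2(x-p)^2$, which is also negative. Lowering $a$ or $c$ keeps $g>0$. Hence a static radius with $S\ge0$ has $S>0$ for all smaller values of $a$ or $c$.

Let $H=h|_{c=0}$ and $y=cr^p$. Then $gS=A-By+p(2-p)y^2$, where

$$\begin{aligned}A&=(1-H)(2DH-D^2H)-2(DH)^2,\\ B&=2DH-D^2H+p(p+2)(1-H)-4p\,DH.\end{aligned}$$

A stable radius must belong to $U=\{r>a:\ H<1,\ A>0\}$, a set that contains all large $r$. For $r\in U$, the quadratic is convex in $y$, positive at $y=0$, and nonpositive at $y=1-H$, where $g=0$. So $r$ is stable exactly when $y$ is below the smallest positive root. Stable orbits therefore exist exactly for $c<c_*$, where

$$c_*=\sup_{r\in U}\ \frac{2A\,r^{-p}}{B+\sqrt{B^2-4p(2-p)A}}.\tag{13}$$

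This number is positive, and it is finite because $c_*\le\max_r r^{-p}(1-H)$.

The closed bands for $c<c_*$ are nested and compact, so they share a point $r_*$. On each of them $2M/r\le D^2h\le2Dh<4g$, so $r_*$ is still static at $c=c_*$. At that value, $S(r_*)\ge0$ while $S\le0$ everywhere. Hence $r_*$ is a double zero of $\Sigma$, and it is unique by Eq. (11). Since $S(r_*)$ becomes positive when $a$ is lowered, $c_*$ strictly decreases with $a$.

For $a=0$, the double zero can be found in closed form. Here $D^2h=(1-p)Dh+ph$, so

$$\frac Sg=N(x)-pF,\qquad N(x)=p+(1+p)x-2x^2.$$

At a zero of $S$ we have $pF=N$ and, by Eq. (10), $Dx=x(2-x)$. Because $DF=xF$, the zero is double exactly when $(1+p-4x)(2-x)=N$, that is,

$$6x^2-(10+2p)x+2+p=0.$$

The inequality $F>1$ requires $x<(1+p)/2$, which selects the smaller root:

$$x_*=\frac{5+p-\sqrt{p^2+4p+13}}{6}.\tag{14}$$

Solving $2M/r+y=1-p/N$ and $2M/r-py=px/N$ now gives

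$$r_*=\frac{2M(1+p)N(x_*)}{p\,x_*(2+p-2x_*)},\qquad c_*=\frac{x_*(1-2x_*)}{(1+p)N(x_*)}\,r_*^{-p}.\tag{15}$$

**Theorem 2.** *Stable circular orbits exist if and only if $c<c_*$, with $c_*$ given by Eq. (13). They form a single band. As $a$ or $c$ grows, $r_{\rm ISCO}$ strictly increases and $r_{\rm OSCO}$ strictly decreases. The threshold strictly decreases with $a$, and at $a=0$ it is given by Eqs. (14) and (15).*

For $p=2$, Eq. (15) gives $r_*=15M/2$ and $c_*M^2=4/16875$. For $p=1$, it gives $r_*=8M$ and $c_*M=(3-2\sqrt2)/32$. These are the two previously known values [9–12].

### 4.3 Bound orbits

From Eq. (9),

$$\frac{dL_c^2}{dz}=\frac{FF_{zz}}{(F-zF_z)^2}.$$

Let $c<c_*$ and move outward from the photon sphere. Then $L_c$ falls from infinity to $L_{\rm ISCO}$, rises to $L_{\rm OSCO}$, and falls to zero at $r_{\rm st}$. For $c\ge c_*$ it falls throughout.

For $L>0$, the derivative $V_z=[L^2(F-zF_z)-F_z]/F^2$ is negative for $r\le r_{\rm ph}$ and positive for $r\ge r_{\rm st}$. In between, it has the sign of $L^2-L_c^2$. For $L=0$, $V=g$ has a single maximum.

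It follows that $V$ has a well exactly when $c<c_*$ and $L_{\rm ISCO}<L<L_{\rm OSCO}$. The well is unique and lies between two nondegenerate maxima. Let $E_c^2$ be its bottom and $E_{\rm sep}^2$ the lower maximum. The eccentric bound orbits are precisely those in the well with $E_c<E<E_{\rm sep}$.

Fix such an $L$, and put $\alpha=E^2/L^2$ and $\beta=1/L^2$. The orbit equation is

$$\left(\frac{du}{d\phi}\right)^2=R\equiv\alpha-W,\qquad W=(u^2+\beta)\,g.\tag{16}$$

Let $u_1<u_2$ be the turning points, and let square brackets denote divided differences. Then

$$R=\Pi\,Q,\qquad\Pi=(u-u_1)(u_2-u),\qquad Q=W[u_1,u_2,u],\tag{17}$$

with $Q>0$ on $[u_1,u_2]$.

We need one bound on the turning points. The function $\kappa=\alpha/(u^2+\beta)$ equals $g$ at both of them. Since $R'(u_2)\le0$ and $g$ is concave,

$$\kappa'(u_2)\le g'(u_2)\le g[u_1,u_2]=\kappa[u_1,u_2].$$

Written out, this is $(u_1+u_2)(u_2^2+\beta)\le2u_2(u_1^2+\beta)$. Rearranging and dividing by $u_2-u_1$ gives

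$$u_2(u_2+2u_1)\le\beta.\tag{18}$$

### 4.4 Periapsis angle and radial periods

Let $\Phi$, $T_s$ and $T_t$ be the angle, proper time and coordinate time between successive periapses. The quantities $\Phi$, $LT_s$ and $LT_t/E$ all have the form

$$P(\alpha)=2\int_{u_1}^{u_2}\frac{J(u)\,du}{\sqrt R},\tag{19}$$

with $J=1$, $u^{-2}$ and $u^{-2}/g$, respectively.

#### 4.4.1 Derivatives of all orders

Write $P$ as an integral over a narrow complex loop around $[u_1,u_2]$. The loop can be held fixed under small changes of $\alpha$. This also shows that $P$ is analytic at the circular value $\alpha_c$, where the two roots merge inside the loop. With the Pochhammer symbol $(\cdot)_n$,

$$\frac{d^nP}{d\alpha^n}=(-1)^n(\tfrac12)_n\oint JQ^{-n-1/2}\,\Pi^{-n-1/2}\,du.$$

Let $\bar u=(u_1+u_2)/2$ and $\delta=(u_2-u_1)/2$. We use the identity

$$\frac{d^{2n}}{du^{2n}}\Pi^{n-1/2}=(-4\delta^2)^n(\tfrac12)_n^2\,\Pi^{-n-1/2}.\tag{20}$$

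To verify it, put $v=(u-\bar u)/\delta$ and expand at infinity. Both $\partial_v^{2n}(v^2-1)^{n-1/2}$ and $(-4)^n(\frac12)_n^2(v^2-1)^{-n-1/2}$ equal

$$\sum_{j\ge0}(-4)^n\,\frac{(\frac12)_n(\frac12)_{n+j}}{j!}\,v^{-2n-2j-1}.$$

Insert Eq. (20), integrate by parts $2n$ times around the loop, and shrink the loop onto the real segment. The result is

$$\frac{d^nP}{d\alpha^n}=\frac{2}{4^n(\frac12)_n}\int_0^\pi\left(JQ^{-n-1/2}\right)^{(2n)}(\bar u+\delta\cos\chi)\,\sin^{2n}\chi\,d\chi.\tag{21}$$

By continuity, this also holds at $\delta=0$. It remains to show that the even derivatives in the integrand are positive.

#### 4.4.2 A positivity criterion

On an open interval, let $\mathcal E$ be the class of functions $G(u)=\int_{\mathbb R}e^{tu}d\rho(t)$ with $\rho$ a nonnegative measure. These are called exponentially convex. The Bernstein–Widder theorem [23] states that a continuous $G$ belongs to $\mathcal E$ exactly when all matrices with entries $G((v_i+v_j)/2)$ are positive semidefinite.

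The class is therefore closed under products, positive mixtures and pointwise limits, provided the result is continuous. Its nonzero members are log-convex. Their even derivatives also lie in $\mathcal E$, and they are strictly positive unless $G$ is constant. The class contains $\ell^{-\gamma}$ for every positive affine function $\ell$ and every $\gamma>0$.

The following fact is the Lévy–Khintchine construction from probability theory:

$$Q>0\ \text{ and }\ -Q''\in\mathcal E\quad\Longrightarrow\quad Q^{-\gamma}\in\mathcal E\ \text{ for all }\gamma>0.\tag{22}$$

To prove it, translate the interval so that it contains 0. The measure $\rho$ of $-Q''$ is then finite, and

$$-Q=\text{affine}+\int\frac{e^{tu}-1-tu}{t^2}\,d\rho(t).$$

Define $Q_m$ by moving the mass in $|t|<1/m$ to the point $t=1/m$. Then $Q_m\to Q$ pointwise, and $-Q_m=\ell_m+G_m$ with $\ell_m$ affine and $G_m\in\mathcal E$. For $\lambda>0$,

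$$e^{-\lambda Q_m}=e^{\lambda\ell_m}\sum_{j\ge0}\frac{(\lambda G_m)^j}{j!}\in\mathcal E.$$

Hence $e^{-\lambda Q}\in\mathcal E$. The formula $\Gamma(\gamma)Q^{-\gamma}=\int_0^\infty\lambda^{\gamma-1}e^{-\lambda Q}d\lambda$ completes the proof.

#### 4.4.3 Application to the QSQ black hole

Write $Q=1-Y$, where $Y=\big((u^2+\beta)h\big)[u_1,u_2,u]$. We show that $Y>0$, $Y''>0$ and $Y''\in\mathcal E$ by treating the three parts of $h$ in turn.

*Mass.* This part contributes $2M(u_1+u_2+u)$, which is positive and affine.

*Quantum correction.* Its contribution $Y_a$ is nonnegative by the series (2). Next, use

$$1-\sqrt{1-a^2u^2}=\frac{a^2u^2}{\pi}\int_{-1}^1\frac{\sqrt{1-t^2}}{1-atu}\,dt.$$

The function $u^2(u^2+\beta)/(1-\tau u)$ is a cubic polynomial plus $(\tau^{-4}+\beta\tau^{-2})/(1-\tau u)$. For any $\psi$, the second derivative of $\psi[u_1,u_2,u]$ is $2\psi[u_1,u_2,u,u,u]$, which annihilates cubics. Therefore

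$$Y_a''=\frac{2a^2}{\pi}\int_{-1}^1\frac{(1+\beta a^2t^2)\sqrt{1-t^2}}{(1-atu_1)(1-atu_2)(1-atu)^3}\,dt\in\mathcal E.\tag{23}$$

*Quintessence.* This part contributes $c\,\psi[u_1,u_2,u]$, with $\psi=u^{2-p}+\beta u^{-p}$. For $\sigma\le0$ or $1\le\sigma\le2$, we have $(u^\sigma)''\in\mathcal E$. The Hermite–Genocchi formula writes $(u^\sigma)[u_1,u_2,u]$ as a positive mixture of this second derivative at arguments affine in $u$. So $(u^\sigma)[u_1,u_2,u]\in\mathcal E$ for these exponents, which settles the case $p\le1$.

For $1<p\le2$, the exponent $2-p$ need not be in the allowed range. We decompose instead

$$u^2+\beta=(u-u_1)(u-u_2)+(u_1+u_2)u+(\beta-u_1u_2),$$

which gives

$$\psi[u_1,u_2,u]=u^{-p}+(u_1+u_2)\,(u^{1-p})[u_1,u_2,u]+(\beta-u_1u_2)\,(u^{-p})[u_1,u_2,u].\tag{24}$$

By Eq. (18), $\beta>u_1u_2$, so all three terms belong to $\mathcal E$. For every $0<p\le2$, the quintessence contribution is thus a nonconstant member of $\mathcal E$. It is positive, and its second derivative is positive and lies in $\mathcal E$.

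These three cases show that $Q<1$, $Q''<0$ and $-Q''\in\mathcal E$. By Eq. (22), $Q^{-n-1/2}\in\mathcal E$ on a neighbourhood of $[u_1,u_2]$.

The weights $J$ lie in $\mathcal E$ as well. For $1/g$ this follows from Eq. (22), because

$$-g''=a^2(1-au)^{-3/2}(1+au)^{-3/2}+cp(p+1)u^{-p-2}\in\mathcal E.$$

Hence $JQ^{-n-1/2}\in\mathcal E$. Its logarithm is strictly convex, so it is not constant. The integrand of Eq. (21) is therefore strictly positive on $(0,\pi)$ for every $n$. For $n=0$ and $J=1$, the inequality $Q<1$ gives $\Phi>2\pi$.

By Bernstein's theorem [23], a smooth function whose derivatives are all nonnegative on an interval equals its Taylor series about the left endpoint throughout that interval. Evaluating Eq. (21) at the circular orbit $u_c$ gives

$$P=2\pi\sum_{n\ge0}\frac{(\alpha-\alpha_c)^n}{4^n(n!)^2}\left(JQ_c^{-n-1/2}\right)^{(2n)}(u_c),\qquad Q_c=\frac{W(u)-W(u_c)}{(u-u_c)^2}.\tag{25}$$

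As $E\to E_{\rm sep}$, a turning point tends to a double zero of $R$, so $P\to\infty$. The series cannot converge any further. This proves our main result.

**Theorem 3.** *Let $-1\le\omega_q<-1/3$, $a\ge0$, $0<c<c_*$ and $L_{\rm ISCO}<L<L_{\rm OSCO}$. For every $n\ge0$ and $E_c\le E<E_{\rm sep}$,*

$$\frac{\partial^n\Phi}{\partial(E^2)^n}>0,\qquad\frac{\partial^nT_s}{\partial(E^2)^n}>0,\qquad\frac{\partial^n(T_t/E)}{\partial(E^2)^n}>0.$$

*Moreover $\Phi>2\pi$, so every bound orbit precesses forward. The series (25) has positive coefficients and represents each quantity on the whole well. Its radius of convergence in $E^2$ is exactly $E_{\rm sep}^2-E_c^2$.*

In particular, every partial sum of Eq. (25) is a lower bound, and these bounds increase to the exact value.

As a check, set $a=c=0$ in Eq. (25). Then $Q_c=k-2M(u-u_c)$ with $k=1-6Mu_c$, and the series sums to

$$\Phi=\frac{2\pi}{\sqrt k}\;{}_2F_1\!\left(\tfrac16,\tfrac56;1;\frac{27M^2(\alpha-\alpha_c)}{k^3}\right).$$

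This is singular precisely at the Schwarzschild barrier height $\alpha-\alpha_c=k^3/(27M^2)$.

### 4.5 Periodic orbits

Following Ref. [14], label an eccentric bound orbit by $q=\Phi/2\pi-1$. The orbit closes exactly when $q$ is rational.

By Theorem 3, at fixed $L$ the label increases strictly from $k^{-1/2}-1$ to infinity, where $k=W''(u_c)/2$. It remains to find how $k$ varies along the stable band.

Put $h_j=u^jd^jh/du^j$, so that $Dh_j=jh_j+h_{j+1}$. On the band, $h_1=gx>0$ and $h_2>0$. Eliminating $\beta$ by means of $W'(u_c)=0$ gives

$$k=g-2h_1-\frac{gh_2}{h_1}=\frac{gS}{h_1}.\tag{26}$$

Thus $0<k<1$ inside the band, and $k=0$ at both ends. Differentiating and using Eq. (26) again,

$$h_1Dk=-3h_1(h_1+h_2)-gh_3-kh_2.\tag{27}$$

At a critical point of $k$ we therefore have

$$-gh_3=3h_1(h_1+h_2)+kh_2>0,\tag{28}$$

and a second differentiation gives

$$h_1D^2k=-g(h_4+3h_3)-3(h_1+h_2)^2-3h_1(h_1+3h_2)-2kh_2-h_3(2h_1+k).$$

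By Eq. (26), $2h_1+k<g$. The last term is therefore smaller than $-gh_3$, and Eq. (28) yields

$$h_1D^2k<-g(h_4+3h_3)-3(h_1+h_2)^2-6h_1h_2-kh_2.\tag{29}$$

For the exponents in Eq. (2),

$$h_4+3h_3=\sum_ss^2(s-1)(s-2)\mu_su^s\ge0.$$

So every critical point of $k$ is a strict maximum. There is exactly one, and its value $k_*$ is less than 1. Since $L_c$ increases strictly across the band, we obtain a complete classification.

**Theorem 4.** *Let $c<c_*$, and put $q_*=k_*^{-1/2}-1>0$.*

*(i) No eccentric bound orbit has $q\le q_*$.*

*(ii) For each $q>q_*$, exactly two stable circular orbits have $k=(1+q)^{-2}$. Call their angular momenta $L_-<L_+$.*

*(iii) For $L_-<L<L_+$, exactly one energy gives an eccentric bound orbit with label $q$. For any other $L>0$ there is none.*

*Hence the periodic orbits with a given rational $q>q_*$ form a single analytic arc in the $(L,E)$ plane.*

Analyticity of the arc follows from $\partial\Phi/\partial E>0$ and the implicit function theorem.

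The minimum precession has a simple form for weak quintessence. Fix $M$ and $a$, and let $c\to0$ with $u/c^{1/(p+2)}$ in a compact subset of $(0,\infty)$. Eq. (26) gives

$$1-k=\tilde Mu+\frac{p(p+1)c}{2Mu^{p+1}}+O\!\left(c^{2/(p+2)}\right),\qquad\tilde M=6M+\frac{a^2}{2M}.$$

The leading terms have a strict minimum in the scaled variable. So $k$ has a local maximum nearby, which must be the unique one found above. Hence

$$q_*=\frac{(p+2)\tilde M}{2(p+1)}\left[\frac{p(p+1)^2c}{2M\tilde M}\right]^{1/(p+2)}\big(1+o(1)\big).\tag{30}$$

## 5. Summary and conclusions

We have analysed the geodesics of the QSQ black hole for all $-1\le\omega_q<-1/3$, keeping the quantum parameter to all orders. The static region contains one photon sphere and at most one band of stable circular orbits. Both the quantum correction and quintessence shrink this band. Its threshold is an explicit one-variable maximum in general, and has a closed form for every $\omega_q$ when $a=0$.

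Within the potential well, the periapsis angle and the radial periods are controlled to all orders in the energy. The underlying criterion, Eqs. (21) and (22), applies to any analytic potential well for which $-Q''$ is exponentially convex. Here it shows that a label and an angular momentum determine at most one periodic orbit, and it identifies exactly which pairs occur. Any amount of quintessence excludes all labels below a positive minimum.

The value $\omega_q=-2/3$, chosen in Ref. [1] for convenience, is the largest for which light paths of each winding are always unique. The exact force law does not support the proposal of Ref. [1] that the quantum term drives an accelerated expansion, since that term is attractive.

We have not counted periodic orbits at fixed energy. Nor have we determined whether more than three light paths can share a swept angle when $\omega_q>-2/3$.
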